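\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{problem}[proposition]{Problem}
\def\mc{\mathcal}
\DeclareMathOperator{\gn}{gn}
\DeclareMathOperator{\CL}{CL}

\begin{document}

\title{Index Coding on Graphs of Maximum Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In index coding each vertex of a graph wants one message and already knows the messages wanted by its neighbours. A sender must satisfy all the vertices with one broadcast. The simplest scheme sends sums of messages along a fractional clique cover. This is not always optimal, and the optimal rate is known only for special families of graphs.

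We prove that the scheme is optimal on every graph of maximum degree at most three. The result covers non-linear codes, arbitrary alphabets and messages of unequal lengths, so it determines the whole capacity region. It also determines the guessing number, or storage capacity. In particular, a random cubic graph on $n$ vertices has broadcast rate $(1/2-o(1))n$ with high probability.

The proof uses an entropy inequality which holds whenever the vertices can be ordered so as to avoid one pattern on four vertices. We use it also to find the capacity regions of all circular-arc graphs and all line graphs. The main theorem fails for maximum degree five, and we leave degree four open.
\end{abstract}

\section{Introduction}

Suppose that three listeners each want a different bit, and that each has overheard the two bits meant for the others. A sender who knows all three bits needs to announce only their sum modulo $2$, since every listener can subtract what they already know. If instead the listeners sit on the vertices of a graph and overhear only their neighbours, the sender can split the graph into cliques and announce one sum per clique. Longer messages can be cut into pieces, with different cliques serving different pieces. This gives the \emph{fractional clique cover scheme}.

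Finding the shortest possible broadcast is the index coding problem of Birk and Kol \cite{BK}; see \cite{AK18} for a survey. It is closely related to the guessing games of Riis \cite{Riis} and to storage codes on graphs \cite{Maz}. For perfect graphs a clique cover is optimal, because its size equals the independence number, which is a lower bound \cite{BBJK}. In general even a fractional clique cover can be beaten, and Cameron, Dang and Riis \cite{CDR} showed that this happens for some triangle-free graphs.

Exact results beyond perfect graphs have mostly relied on symmetry or on a very particular shape. Christofides and Markstr\"om \cite{CM} and Blasiak, Kleinberg and Lubetzky \cite{BKL} dealt with odd cycles and their complements. The second of these papers also covers powers of cycles, cubic Cayley graphs of cyclic groups, and a few small graphs including the Petersen graph. Mazumdar, McGregor and Vorotnikova \cite{MMV} found the storage capacity of further families, among them cycles with chords whose endpoints are well separated. Arbabjolfaei and Kim \cite{AK16} gave approximation results for line graphs. As far as we know, the rate of a general cubic graph has remained undetermined, even asymptotically for a random one.

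We solve the problem for all \emph{subcubic} graphs, that is, all graphs of maximum degree at most three. On these graphs no code beats the fractional clique cover scheme, whatever the alphabets and the relative lengths of the messages (Theorem \ref{Thm:Subcubic}). We prove the same for all circular-arc graphs and all line graphs. The largest $\Delta$ for which the scheme is optimal on every graph of maximum degree at most $\Delta$ is therefore $3$ or $4$, since the $5$-regular Clebsch graph is a known counterexample. We have not been able to decide between these two values.

Section \ref{Sec:Definitions} sets up the notation, and Section \ref{Sec:Cliques} recalls the fractional clique cover scheme. Section \ref{Sec:Entropy} reduces its optimality to an entropy inequality. The material up to that point is standard. In Section \ref{Sec:Orders} we prove the inequality for graphs with a suitable vertex ordering. Section \ref{Sec:Main} constructs the orderings and contains the main results. Some questions are collected in Section \ref{Sec:Problems}.

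\section{Definitions}\label{Sec:Definitions}

Throughout, $G=(V,E)$ is a finite simple undirected graph with $n\geq1$ vertices. We write $N(v)$ for the set of neighbours of $v$, and $G[U]$ for the subgraph induced on $U$. A \emph{clique} is a set of pairwise adjacent vertices, possibly empty. Logarithms are to base $2$.

Give each vertex $v$ a finite non-empty alphabet $A_v$, and put $A=\prod_{v\in V}A_v$. An \emph{index code} for $G$ is a map $f:A\to B$, where $B$ is a finite set with $|B|\geq2$, such that for each $v$ the message $a_v$ is a function of $f(a)$ and $(a_u)_{u\in N(v)}$. We do not assume that $f$ is linear. The \emph{rate vector} of the code is
\[
\left(\frac{\log|A_v|}{\log|B|}\right)_{v\in V}.
\]
The \emph{capacity region} $\mc C(G)$ is the closure of the set of non-negative vectors which are coordinatewise at most some rate vector. The \emph{broadcast rate} $\beta(G)$ is the infimum of $\log|B|/\log s$, taken over all $s\geq2$ and all index codes with $|A_v|=s$ for every $v$.

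A \emph{storage code} on $G$ is a non-empty set $S\subseteq A$ such that, for each $v$, any two members of $S$ which agree on $N(v)$ also agree at $v$. Let $\gn(G,s)$ be the maximum of $\log_s|S|$ over storage codes with all alphabets of size $s$. The \emph{guessing number}, or \emph{storage capacity}, of $G$ is
\[
\gn(G)=\sup_{s\geq2}\gn(G,s).
\]
The first name comes from the following game. Each vertex receives an independent uniform symbol from an alphabet of size $s$, sees the symbols of its neighbours, and guesses its own. The best possible probability that all the guesses are right is $s^{\gn(G,s)-n}$.

\section{Codes from fractional clique covers}\label{Sec:Cliques}

Write $\mathbf 1_K$ for the indicator vector of a set $K\subseteq V$. Let $\CL(G)$ be the convex hull of the indicator vectors of the cliques of $G$, and let
\[
Q(G)=\Big\{x\in\mathbb R_{\geq0}^V:\ \sum_{v\in K}x_v\leq1\text{ for every clique }K\Big\}.
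\]
Single vertices are cliques, so $Q(G)\subseteq[0,1]^V$. For $R\in\mathbb R_{\geq0}^V$, linear programming duality gives
\begin{equation}\label{Eq:Duality}
\min\Big\{\sum_K\lambda_K:\ \lambda\geq0,\ \sum_K\lambda_K\mathbf 1_K\geq R\Big\}=\max_{x\in Q(G)}x\cdot R,
\end{equation}
where $K$ ranges over the cliques. When $R$ is the all-ones vector, the common value is the \emph{fractional clique cover number} $\kappa_f(G)$.

If a vertex $v$ is covered more than necessary, we can shift weight from cliques $K$ containing $v$ to the cliques $K\setminus\{v\}$. So the minimum in (\ref{Eq:Duality}) is unchanged if we require $\sum_K\lambda_K\mathbf 1_K=R$. It follows that
\begin{equation}\label{Eq:CL}
\CL(G)=\{R\in\mathbb R_{\geq0}^V:\ x\cdot R\leq1\text{ for all }x\in Q(G)\}.
\end{equation}

The following bounds are well known \cite{AK18,BKL,CM}.

\begin{lemma}\label{Lem:Achievable}
Every graph $G$ satisfies $\mc C(G)\supseteq\CL(G)$, $\beta(G)\leq\kappa_f(G)$ and $\gn(G)\geq n-\kappa_f(G)$.
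\end{lemma}

\begin{proof}
Choose non-negative integers $m_K$, not all zero, indexed by the cliques. Let the message of $v$ consist of one block of $m_K$ bits for each clique $K$ containing $v$. For each $K$, broadcast the bitwise sum of the blocks which its members assign to $K$. This is an index code with rate vector $\sum_Km_K\mathbf 1_K/\sum_Km_K$. Such vectors are dense in $\CL(G)$.

Now take rational weights $\lambda_K\geq0$ of total $\kappa_f(G)$ which cover each vertex exactly once. Put $m_K=d\lambda_K$, where $d$ is a common denominator. Each message has $d$ bits and the broadcast has $d\kappa_f(G)$ bits, so $\beta(G)\leq\kappa_f(G)$. The kernel of this linear encoder is a storage code with at least $2^{d(n-\kappa_f(G))}$ members.
\end{proof}

We say that $G$ is \emph{clique-optimal} if all three bounds are attained, that is, if
\[
\mc C(G)=\CL(G),\qquad \beta(G)=\kappa_f(G),\qquad \gn(G)=n-\kappa_f(G).
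\]

\section{Converse bounds using entropy}\label{Sec:Entropy}

As in \cite{CM,MMV}, we bound the size of a code through the entropy of a random codeword. Let $(X_v)_{v\in V}$ be jointly distributed random variables, each with finitely many values. For $U,W\subseteq V$ we write $H(U)$ for the joint entropy of $(X_v)_{v\in U}$, and $H(U\mid W)=H(U\cup W)-H(W)$. We omit braces around single vertices. We use the chain rule, the fact that conditioning does not increase entropy, and the two expressions for conditional mutual information:
\begin{equation}\label{Eq:Symmetry}
I(u;c\mid W)=H(u\mid W)-H(u\mid W\cup\{c\})=H(c\mid W)-H(c\mid W\cup\{u\}).
\end{equation}

The family $(X_v)$ is \emph{recoverable on $G$} if $H(v\mid N(v))=0$ for every $v$. A vector $x\in[0,1]^V$ is \emph{admissible for $G$} if every recoverable family satisfies
\begin{equation}\label{Eq:Admissible}
H(V)\leq\sum_{v\in V}(1-x_v)H(v).
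\end{equation}
The admissible vectors form a convex set. To show that all of $Q(G)$ is admissible it is therefore enough to consider its extreme points, and these are rational.

\begin{lemma}\label{Lem:Converse}
Let $x$ be admissible for $G$. Then every storage code $S\subseteq A$ and every index code $f:A\to B$ satisfy
\[
|S|\leq\prod_{v\in V}|A_v|^{1-x_v}\qquad\text{and}\qquad|B|\geq\prod_{v\in V}|A_v|^{x_v}.
\]
Consequently, if every vector in $Q(G)$ is admissible, then $G$ is clique-optimal.
\end{lemma}

\begin{proof}
The coordinates of a uniformly random member of $S$ form a recoverable family with $H(V)=\log|S|$ and $H(v)\leq\log|A_v|$. So (\ref{Eq:Admissible}) gives the first bound. Every non-empty fibre of $f$ is a storage code, and some fibre has at least $|A|/|B|$ members. This gives the second.

Suppose now that all of $Q(G)$ is admissible. By the second bound, every rate vector $R$ has $x\cdot R\leq1$ for all $x\in Q(G)$. Hence $\mc C(G)\subseteq\CL(G)$ by (\ref{Eq:CL}). By (\ref{Eq:Duality}) there is an $x\in Q(G)$ with $\sum_vx_v=\kappa_f(G)$, and for this $x$ the two bounds give $\gn(G)\leq n-\kappa_f(G)$ and $\beta(G)\geq\kappa_f(G)$. Lemma \ref{Lem:Achievable} supplies the reverse bounds.
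\end{proof}

Allowing errors does not weaken this converse. If all the vertices decode correctly on a fraction $p>0$ of $A$, then the same argument applied within that subset gives $|B|\geq p\prod_v|A_v|^{x_v}$.

We will also need to pass to induced subgraphs.

\begin{lemma}\label{Lem:Induced}
Suppose that $x\in[0,1]^V$ vanishes outside $U$, and that its restriction to $U$ is admissible for $G[U]$. Then $x$ is admissible for $G$.
\end{lemma}

\begin{proof}
Let $(X_v)$ be recoverable on $G$, and put $W=V\setminus U$. Conditioned on any value of $(X_w)_{w\in W}$, the family $(X_v)_{v\in U}$ is recoverable on $G[U]$. Averaging over these values, we get
\[
H(U\mid W)\leq\sum_{v\in U}(1-x_v)H(v\mid W)\leq\sum_{v\in U}(1-x_v)H(v).
\]
Adding $H(W)\leq\sum_{w\in W}H(w)$ gives (\ref{Eq:Admissible}).
\end{proof}

\section{Clean orderings}\label{Sec:Orders}

Let $<$ be a linear ordering of $V$. A \emph{snag} is a quadruple of vertices $u<u'<b<c$ such that
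\[
ub,\ uc,\ u'c\in E\qquad\text{and}\qquad uu',\ u'b\notin E.
\]
The pair $bc$ may or may not be an edge. We call the ordering \emph{clean} if it has no snag. The condition is similar in form to the one in Farber's strong elimination orderings \cite{Farber}, but we will see that it allows long induced cycles.

\begin{theorem}\label{Thm:Clean}
If $G$ has a clean ordering, then every vector in $Q(G)$ is admissible for $G$.
\end{theorem}

The idea is to reveal the variables in order. The entropy of each vertex then splits into a new part and a part that is already known. By recoverability, the new part at $u$ is accounted for by the later neighbours of $u$, so we can distribute it among them. When there is no snag, the amounts which a vertex $c$ receives from non-adjacent vertices can be charged to separate portions of the known part at $c$.

\begin{proof}[Proof of Theorem \ref{Thm:Clean}]
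Fix a clean ordering, a recoverable family $(X_v)$, and a rational vector $x\in Q(G)$. Let $P(v)=\{z\in V:z<v\}$, and define
\[
h_v=H(v\mid P(v)),\qquad k_v=H(v)-h_v.
\]
Both quantities are non-negative, and $H(V)=\sum_vh_v$ by the chain rule. For each edge $uc$ with $u<c$, put
\[
C(u,c)=P(u)\cup\big(N(u)\cap P(c)\big),\qquad T(u,c)=I\big(u;c\mid C(u,c)\big).
\]
Note that $u\notin C(u,c)$ and that $C(u,c)\cup\{u\}\subseteq P(c)$.

We first show that every vertex $u$ satisfies
\begin{equation}\label{Eq:Send}
h_u=\sum_{c\in N(u),\ c>u}T(u,c).
\end{equation}
Let $c_1<\dots<c_m$ be the later neighbours of $u$, where $m$ may be zero. Then $C(u,c_i)=P(u)\cup\{c_1,\dots,c_{i-1}\}$. By the first expression in (\ref{Eq:Symmetry}), the sum in (\ref{Eq:Send}) telescopes to
\[
H(u\mid P(u))-H\big(u\mid P(u)\cup\{c_1,\dots,c_m\}\big).
\]
The second term is zero, because the conditioning set contains $N(u)$. This proves (\ref{Eq:Send}).

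Next we show that every vertex $c$ satisfies
\begin{equation}\label{Eq:Receive}
\sum_{u\in N(c),\ u<c}x_u\,T(u,c)\leq(1-x_c)\,k_c.
\end{equation}
Fix $c$. On the set $L=N(c)\cap P(c)$ of its earlier neighbours, define
\[
u\prec u'\quad\text{if and only if}\quad C(u,c)\cup\{u\}\subseteq C(u',c).
\]
This relation is transitive and irreflexive, so it is a strict partial order. We look at its chains and its antichains in turn.

Let $u_1\prec\dots\prec u_m$ be a chain. Write $C_i=C(u_i,c)$ for $1\leq i\leq m$, and $C_{m+1}=P(c)$. Then $C_i\cup\{u_i\}\subseteq C_{i+1}$ for $1\leq i\leq m$. By the second expression in (\ref{Eq:Symmetry}),
\[
T(u_i,c)=H(c\mid C_i)-H(c\mid C_i\cup\{u_i\})\leq H(c\mid C_i)-H(c\mid C_{i+1}).
\]
Summing over $i$ gives
\begin{equation}\label{Eq:Chain}
\sum_{i=1}^mT(u_i,c)\leq H(c\mid C_1)-H(c\mid P(c))\leq k_c.
\end{equation}

Now let $u<u'$ be non-adjacent members of $L$. We claim that $u\prec u'$. Certainly $P(u)\cup\{u\}\subseteq P(u')\subseteq C(u',c)$. It remains to consider a vertex $b\in N(u)\cap P(c)$, and $b\neq u'$ because $uu'\notin E$. If $b<u'$, then $b\in P(u')$. If $b>u'$, then $u'b\in E$, since otherwise $u<u'<b<c$ would be a snag; hence $b\in N(u')\cap P(c)$. In both cases $b\in C(u',c)$, as claimed.

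Thus every antichain $F\subseteq L$ is a clique of $G$. Then $F\cup\{c\}$ is also a clique, and so
\begin{equation}\label{Eq:Antichain}
\sum_{u\in F}x_u\leq1-x_c.
\end{equation}

Let $M$ be a common denominator of the coordinates of $x$. Form a new partially ordered set by replacing each $u\in L$ with $Mx_u$ mutually incomparable copies, where copies of different vertices are compared according to $\prec$. By (\ref{Eq:Antichain}), its antichains have at most $M(1-x_c)$ elements. Dilworth's theorem \cite{Dilworth} says that a finite partially ordered set whose antichains have at most $r$ elements can be partitioned into at most $r$ chains. Summing (\ref{Eq:Chain}) over the chains of such a partition gives
\[
\sum_{u\in L}Mx_u\,T(u,c)\leq M(1-x_c)\,k_c,
\]
which is (\ref{Eq:Receive}).

Finally, multiply (\ref{Eq:Send}) by $x_u$, sum over $u$, and apply (\ref{Eq:Receive}) to each $c$. We obtain
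\[
\sum_{v\in V}x_vh_v\leq\sum_{v\in V}(1-x_v)k_v=\sum_{v\in V}(1-x_v)H(v)-\sum_{v\in V}(1-x_v)h_v.
\]
Since $\sum_vh_v=H(V)$, this rearranges to (\ref{Eq:Admissible}).
\end{proof}

\section{Main results}\label{Sec:Main}

For a subcubic graph, depth-first search produces an ordering in which only the first vertex can begin a snag. A careful choice of the start removes that possibility too.

\begin{lemma}\label{Lem:DFS}
Every subcubic graph has a clean ordering.
\end{lemma}

\begin{proof}
The four vertices of a snag lie in one component, so we may assume that $G$ is connected. Order the vertices by the time at which a depth-first search first visits them. Such an ordering has two properties.
\begin{enumerate}[(i)]
\item Every vertex other than the first has an earlier neighbour.
\item If $u$ has a later neighbour, then the vertex $u^+$ immediately after $u$ is a neighbour of $u$.
\end{enumerate}
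Property (ii) holds because on first reaching $u$ the search moves straight to an unvisited neighbour, if there is one.

Suppose that $u<u'<b<c$ is a snag. By (ii), $u^+$ is adjacent to $u$. Since $u'$ is not, we have
\begin{equation}\label{Eq:ThreeLater}
u<u^+<u'<b<c.
\end{equation}
So $u$ has three later neighbours $u^+$, $b$ and $c$, and these are all of its neighbours. By (i), $u$ is the first vertex. If $G$ has a vertex of degree at most two, then starting the search there gives a clean ordering.

Otherwise $G$ is cubic. Let $v_1v_2\cdots v_g$ be a shortest cycle, and let the search begin by visiting $v_1,v_2,\dots,v_g$ in this order. A shortest cycle has no chord, so the third neighbour $w$ of $v_1$ lies off the cycle and comes after $v_g$. By (\ref{Eq:ThreeLater}), any snag has
\[
u=v_1,\qquad b=v_g,\qquad c=w,\qquad u'=v_i\ \text{ for some }3\leq i\leq g-1.
\]
Since $u'b\notin E$, in fact $i\leq g-2$. Since $u'c\in E$, the vertices $v_1,\dots,v_i,w$ form a cycle of length $i+1\leq g-1$. This contradicts the choice of the cycle.
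\end{proof}

\begin{theorem}\label{Thm:Subcubic}
Let $G$ be a graph with $n$ vertices and maximum degree at most three. Then every vector in $Q(G)$ is admissible, and
\[
\mc C(G)=\CL(G),\qquad\beta(G)=\kappa_f(G),\qquad\gn(G)=n-\kappa_f(G).
\]
\end{theorem}

\begin{proof}
Combine Lemma \ref{Lem:DFS}, Theorem \ref{Thm:Clean} and Lemma \ref{Lem:Converse}.
\end{proof}

A subcubic graph has $O(n)$ cliques. Its broadcast rate and guessing number are therefore rational, and can be computed in polynomial time by linear programming. When there are few triangles the answer is more explicit.

\begin{corollary}\label{Cor:Cubic}
The following statements hold.
\begin{enumerate}
\item If $G$ is subcubic and triangle-free, then $\gn(G,s)\leq n/2$ for every $s\geq2$. Equality holds for every $s$ if $G$ has a perfect matching.
\item If $G$ is cubic and has $t$ triangles, then $(n-t)/2\leq\beta(G)\leq n/2$.
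\item Let $G$ be a uniformly random cubic graph on $n$ labelled vertices, with $n$ even, and let $\omega(n)\to\infty$. With probability tending to $1$, both $\beta(G)$ and $\gn(G)$ are within $\omega(n)$ of $n/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In a triangle-free graph the constant vector $1/2$ lies in $Q(G)$, so the inequality in the first statement follows from Theorem \ref{Thm:Subcubic} and Lemma \ref{Lem:Converse}. For equality, use the storage code in which the two ends of each matching edge hold the same symbol.

For the second statement, giving weight $1/3$ to each of the $3n/2$ edges shows that $\kappa_f(G)\leq n/2$. Choose a set of at most $t$ vertices meeting every triangle. The vector which is $0$ on this set and $1/2$ elsewhere lies in $Q(G)$, so $\kappa_f(G)\geq(n-t)/2$. Now apply Theorem \ref{Thm:Subcubic}.

The number of triangles in a random cubic graph converges in distribution to a Poisson variable of mean $4/3$ \cite{Bollobas}. So the third statement follows from the second and from $\gn(G)=n-\beta(G)$.
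\end{proof}

For comparison, the independence number of a random cubic graph is at most $0.456n$ with high probability \cite{McKay}. The classical lower bound on $\beta$ therefore falls short of the truth by a linear amount on almost all cubic graphs.

The degree bound in Theorem \ref{Thm:Subcubic} cannot be raised to five. The example below is known \cite{CDR}, and we include the short verification.

\begin{proposition}\label{Prop:Clebsch}
There is a triangle-free $5$-regular graph $G$ with $\beta(G)\leq6$ and $\kappa_f(G)\geq8$.
\end{proposition}

\begin{proof}
Let $G$ be the Clebsch graph, which is the Cayley graph of $\mathbb F_2^4$ with generators $e_1,e_2,e_3,e_4$ and $e_1+e_2+e_3+e_4$. No three generators sum to zero, so $G$ is triangle-free and $\kappa_f(G)\geq16/2=8$.

Let $D$ be its adjacency matrix. The character indexed by a vector of Hamming weight $j$ is an eigenvector of $D$ with eigenvalue $4-2j+(-1)^j$. This equals $1$ exactly when $j\in\{1,2\}$, which accounts for $10$ of the $16$ characters. So $D-I$ has rank $6$ over $\mathbb Q$, and hence rank at most $6$ over $\mathbb F_2$. For $a\in\mathbb F_2^V$, six bits therefore determine $(D-I)a$. From coordinate $v$ of this vector and the messages of its neighbours, vertex $v$ recovers $a_v$.
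\end{proof}

We turn to two classes with no restriction on the degrees. A \emph{circular-arc graph} is the intersection graph of a finite family of closed arcs of a circle. The next result includes the cycles, their powers, and the complements of odd cycles treated in \cite{BKL,CM}.

\begin{theorem}\label{Thm:Arcs}
Every circular-arc graph is clique-optimal.
\end{theorem}

\begin{proof}
Fix a point of the circle. The vertices whose arcs contain it form a clique $K$. Cutting the circle at this point turns the arc of each $v\notin K$ into an interval $[\ell_v,r_v]$. Put the vertices of $K$ first, followed by the others in non-decreasing order of $\ell_v$.

Suppose that $u<u'<b<c$ is a snag. If $u'$ were in $K$, then $u$ would be too, and $uu'$ would be an edge. So $u'$, $b$ and $c$ lie outside $K$. As $u'c\in E$, we have
\[
\ell_{u'}\leq\ell_b\leq\ell_c\leq r_{u'}.
\]
Thus the interval of $u'$ contains $\ell_b$, and $u'b\in E$, a contradiction. The ordering is clean, so Theorem \ref{Thm:Clean} and Lemma \ref{Lem:Converse} apply.
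\end{proof}

The \emph{line graph} of a simple graph $\Gamma$ has the edges of $\Gamma$ as its vertices, two being adjacent when they share an end. Here we do not order the whole graph. We apply Theorem \ref{Thm:Subcubic} to the support of each extreme point of $Q(G)$, using the following result.

\begin{theorem}[Cornu\'ejols and Pulleyblank \cite{CP}]\label{Thm:CP}
Let $\Gamma$ be a simple graph. Consider the polytope of non-negative edge weightings of $\Gamma$ in which the edges at each vertex have total weight at most $2$, and the edges of each triangle have total weight at most $2$. Every extreme point of this polytope is integral.
\end{theorem}

\begin{theorem}\label{Thm:Line}
Every line graph is clique-optimal.
\end{theorem}

\begin{proof}
Let $G$ be the line graph of $\Gamma$. A clique of $G$ is either a set of edges with a common end or the edge set of a triangle. So the polytope in Theorem \ref{Thm:CP} is $2Q(G)$.

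Let $x$ be an extreme point of $Q(G)$, and let $U$ be its support. By Theorem \ref{Thm:CP}, $x_e\geq1/2$ for all $e\in U$. Each vertex of $\Gamma$ therefore meets at most two edges of $U$, and so $G[U]$ has maximum degree at most two. The restriction of $x$ to $U$ lies in $Q(G[U])$, so it is admissible for $G[U]$ by Theorem \ref{Thm:Subcubic} (or trivially, if $U$ is empty). By Lemma \ref{Lem:Induced}, $x$ is admissible for $G$. Hence all of $Q(G)$ is admissible, and Lemma \ref{Lem:Converse} completes the proof.
\end{proof}

\section{Open Problems}\label{Sec:Problems}

Theorem \ref{Thm:Subcubic} and Proposition \ref{Prop:Clebsch} leave one value of the maximum degree undecided.

\begin{problem}
Is every graph of maximum degree four clique-optimal?
\end{problem}

The proof of Lemma \ref{Lem:DFS} does not extend to this case, because vertices other than the first can have three later neighbours. We do not know whether a triangle-free $4$-regular graph can have guessing number greater than $n/2$.

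A graph is \emph{quasi-line} if the neighbourhood of each vertex is a union of two cliques. This class contains all line graphs and all powers of cycles. In view of Theorems \ref{Thm:Arcs} and \ref{Thm:Line}, it is natural to ask whether every quasi-line graph is clique-optimal.

\end{document}
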